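\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\MTF}{M_{T\!F}}
\newcommand{\U}{\mathcal U}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\em #2}\ }

\begin{document}
\title[Limit profiles and maximal mass of boson stars]{Limit profiles and the maximal mass\\ of relativistic boson stars with local repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study boson stars, that is, spherically symmetric standing waves of the Einstein--Klein--Gordon system, with a repulsive self-interaction $\Lambda|u|^{q-2}u$, where $\Lambda\ge0$ and $q>8/3$. For $q=4$, Colpi, Shapiro and Wasserman predicted in 1986 that their maximal mass behaves like $M_*\sqrt\Lambda$ as $\Lambda\to\infty$, where $M_*$ is the maximal mass of a certain fluid star. We prove this prediction. First we construct boson stars with any number $n$ of nodes and any central value of the metric, and show that every boson star with $n$ nodes has mass at most $C(1+n+\Lambda^{1/(q-2)})$. For $\Lambda=0$ this shows that the Kaup limit is finite. Then we prove that, as $\Lambda\to\infty$, rescaled boson stars converge to compactly supported Thomas--Fermi profiles which solve the Tolman--Oppenheimer--Volkoff equations. The convergence is uniform up to infinite central redshift. It follows that the maximal mass is asymptotic to $M_*\Lambda^{1/(q-2)}$, with the same constant for the nodeless stars and for all excited states with $n=o(\Lambda^{1/(q-2)})$.
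\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The subject of this paper is the system
\begin{equation}\tag{$E_\Lambda$}\label{E}
\left\{\begin{aligned}
&\Big(r^2\sqrt{A/W}\,u'\Big)'+\frac{r^2}{\sqrt{AW}}\big(W-1-\Lambda|u|^{q-2}\big)u=0,\\
&2m'=r^2\rho,\qquad -\frac{W'}{W}=\frac{2m+r^3p}{r^2A},\qquad A=1-\frac{2m}{r},
\end{aligned}\right.
\end{equation}
where $r>0$, $\Lambda\ge0$, $q>2$, and the energy density and the radial pressure are
$$\rho=Wu^2+Au'^2+u^2+\tfrac{2\Lambda}{q}|u|^q,\qquad p=Wu^2+Au'^2-u^2-\tfrac{2\Lambda}{q}|u|^q .$$
These are the Einstein--Klein--Gordon equations for the complex field $(4\pi G)^{-1/2}u(r)e^{-i\omega t}$ and the metric
$$-\omega^2W^{-1}dt^2+A^{-1}dr^2+r^2d\Omega^2 .$$
Lengths are measured in units of $1/\mathfrak m$ and masses in units of $1/(G\mathfrak m)$, where $\mathfrak m$ is the mass of the boson. Time is normalised by $\omega^2=W(\infty)$, so the central redshift is $\sqrt{W(0)/W(\infty)}-1$.

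Solutions with $\Lambda=0$ were computed by Kaup \cite{Kaup} and by Ruffini and Bonazzola \cite{RB}, and excited states by Friedberg, Lee and Pang \cite{FLP}. Numerically, the mass of the nodeless solutions does not exceed the {\em Kaup limit} $0.633$. For realistic particle masses this is far below the mass of a star. Colpi, Shapiro and Wasserman \cite{CSW} found that a quartic repulsion ($q=4$) changes the scale. They rescaled \eqref{E}, discarded the derivatives of $u$ for $\Lambda\gg1$, and integrated the resulting fluid equations numerically. This led to the formula
\begin{equation}\label{CSW}
M_{\max}\approx0.22\sqrt\Lambda ,
\end{equation}
which allows boson stars as heavy as neutron stars. It has been a basic formula of the subject ever since, see the survey \cite{LP} and the recent papers \cite{Chavanis,McKeever}.

Much less has been proved. For $\Lambda=0$, Bizo\'n and Wasserman \cite{BW} constructed solutions with any number of nodes and any $W(0)>1$. Rigorous limiting masses are known for pseudo-relativistic models with Newtonian gravity \cite{LY}, and there are recent existence and stability results for nonrelativistic models \cite{CS}. We know of no proof of \eqref{CSW}, or of the fluid approximation behind it, and of no proof that the mass in \eqref{E} is bounded, even for $\Lambda=0$.

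The Newtonian counterpart of \eqref{E} is the Choquard equation with local repulsion
\begin{equation}\label{Choq}
-\Delta u+\lambda u-\big(\tfrac1{4\pi|x|}*u^2\big)u+|u|^{q-2}u=0\quad\text{in $\R^3$}.
\end{equation}
Liu and Moroz \cite{LM} justified the Thomas--Fermi approximation for its groundstates. They rescale so that only the Laplacian carries a small parameter. Then they control the solutions by Poho\v zaev and Nehari identities, show that the gradient energy vanishes, and use monotonicity to extract a compactly supported limit. Neither uniqueness nor nondegeneracy of the groundstates is needed. We carry this scheme over to general relativity. There the maximal mass becomes visible, whereas for $q=4$ the Newtonian model has none.

\subsection{Existence and maximal mass of boson stars for \eqref{E}}
A solution on $[0,\bar r)$ is {\em regular} if $u\in C^2$, $W,m\in C^1$, $u\not\equiv0$, $u'(0)=m(0)=0$, $W>0$ and $A>0$. A {\em boson star} is a regular solution on $[0,\infty)$ with finite {\em mass} $M:=\lim_{r\to\infty}m(r)$. Its {\em nodes} are the zeros of $u$, and its {\em central value} is $W(0)$. From now on
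$$q>\tfrac83 .$$

\begin{theorem}[Existence and mass bound]\label{t-ex}
Let $\Lambda\ge0$ and let $n\ge0$ be an integer. For every $w>1$, system \eqref{E} has a boson star with $n$ nodes and central value $w$. Every boson star with $n$ nodes satisfies $W(0)>1>W(\infty)>0$ and
\begin{equation}\label{massbound}
M\le C\big(1+n+\Lambda^{\frac1{q-2}}\big),
\end{equation}
where $C$ depends only on $q$.
\end{theorem}

For $\Lambda=0$ the existence statement is \cite[Theorem 2.1]{BW}, and the new assertion is \eqref{massbound}. By Theorem \ref{t-ex}, the {\em maximal mass}
$$\mathcal M_n(\Lambda):=\sup\{M:\ \text{$M$ is the mass of a boson star of \eqref{E} with $n$ nodes}\}$$
is positive and finite. Our main result gives its sharp asymptotics. Let $M_*\in(0,\infty)$ be the maximal mass of the fluid stars defined in Section \ref{s2}, see \eqref{Mstar}.

\begin{theorem}[Colpi--Shapiro--Wasserman law]\label{t-CSW}
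Let $n$ be fixed or, more generally, let $n=n(\Lambda)=o(\Lambda^{1/(q-2)})$. Then
$$\lim_{\Lambda\to\infty}\Lambda^{-\frac1{q-2}}\,\mathcal M_n(\Lambda)=M_* .$$
Moreover, for each $\mu\in(0,M_*)$ and all sufficiently large $\Lambda$ there is a boson star with $n$ nodes and mass exactly $\mu\Lambda^{1/(q-2)}$.
\end{theorem}

For $q=4$ and $n=0$ this is \eqref{CSW}. The constant $M_*$ is then the one that was evaluated numerically in \cite{CSW}; we do not verify its decimal value.

Since $\mathcal M_n(\Lambda)$ is a supremum over all boson stars, it is not enough to perturb a given fluid star. Nor do we have a minimisation problem whose levels could be compared as in \cite{LM}. The radial pressure takes over this role. It is positive and decreasing by a pointwise Poho\v zaev identity, even when $u$ oscillates. Three ways of losing compactness have to be excluded.
\begin{itemize}
\item {\em Formation of a horizon.} This is prevented by a Buchdahl type bound in the spirit of \cite{And,KS} (Lemma \ref{l-B}).
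\item {\em Escape of mass to infinity.} Having few nodes forces $W$ to be small, while a Nehari estimate and the Poho\v zaev identity then bound the mass in every dyadic shell (Proposition \ref{p-mass}).
\item {\em Collapse of the core.} For very large $W(0)$ there is no reason for the fluid approximation to hold near the centre. An inequality derived from Tolman's mass formula shows that $W$ nevertheless cannot drop from large to moderate values within a small ball (Lemma \ref{l-core}).
\end{itemize}

Section \ref{s2} states the results on limit profiles. Theorem \ref{t-ex} is proved in Section \ref{s3}. Section \ref{s4} deals with the uniqueness of the fluid stars. The convergence and Theorem \ref{t-CSW} are proved in Section \ref{s5}.

\subsubsection*{\bf Asymptotic notations}
We write $f\sim g$ if $f/g$ lies between two positive constants, and $t_+=\max\{t,0\}$. Unless stated otherwise, $C$ denotes positive constants that depend only on $q$. Functions of $r$ are identified with radial functions on $\R^3$.

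\section{Asymptotic profiles as $\Lambda\to\infty$}\label{s2}

\subsection{Rescaling}
Set
$$\eps:=(1+\Lambda)^{-\frac1{q-2}}\in(0,1],\qquad \kappa:=\frac{\Lambda}{1+\Lambda}=1-\eps^{q-2}\in[0,1),\qquad \nu:=\frac2{q-2}.$$
Replace $u(r)$, $W(r)$, $m(r)$ by $\eps^{-1}u(r/\eps)$, $W(r/\eps)$, $\eps\,m(r/\eps)$. The mass is multiplied by $\eps$, and \eqref{E} becomes
\begin{equation}\tag{$T\!F_\eps$}\label{TFe}
\eps^2(Pu')'+Qhu=0,\qquad 2m'=r^2\rho,\qquad -\frac{W'}W=\frac{Z}{r^2A},
\end{equation}
where $A=1-2m/r$ as before and, for the rest of the paper,
\begin{gather*}
P=r^2\sqrt{A/W},\qquad Q=\frac{r^2}{\sqrt{AW}},\qquad h=W-1-\kappa|u|^{q-2},\qquad Z=2m+r^3p,\\
K=\eps^2Au'^2,\qquad V=u^2+\tfrac{2\kappa}q|u|^q,\qquad \rho=Wu^2+K+V,\qquad p=Wu^2+K-V .
\end{gather*}

\subsection{Thomas--Fermi limit}
Formally, $\eps\to0$ gives $K=0$ and $u^2=(W-1)_+^\nu$. The pressure and the density become
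$$p_0(W)=\tfrac1{\nu+1}(W-1)_+^{\nu+1},\qquad \rho_0(W)=2W(W-1)_+^\nu-p_0(W),$$
and we arrive at the Tolman--Oppenheimer--Volkoff system
\begin{equation}\tag{$T\!F$}\label{TF}
2m'=r^2\rho_0(W),\qquad -\frac{W'}W=\frac{2m+r^3p_0(W)}{r(r-2m)} .
\end{equation}
For $q=4$ we have $p_0=\frac12(W-1)^2$ and $\rho_0=\frac12(3W+1)(W-1)$ when $W>1$. This is the equation of state of \cite{CSW}.

A {\em Thomas--Fermi profile with central value} $w\in[1,\infty]$ is a $C^1$ solution of \eqref{TF} on $(0,\infty)$ with $W>0$ and $0\le2m<r$ such that, as $r\to0$,
\begin{itemize}
\item $W(r)\to w$, if $w<\infty$;
\item $r^2W(r)^{\nu+1}\sim1$ and $\limsup 2m(r)/r<1$, if $w=\infty$.
\end{itemize}

\begin{theorem}[Thomas--Fermi profile]\label{t-prof}
For each $w\in[1,\infty]$ there is exactly one Thomas--Fermi profile $(W_w,m_w)$ with central value $w$. For $w=1$ it is the vacuum $(1,0)$. For $w>1$ the function $W_w$ is strictly decreasing and reaches $1$ at a finite radius. The mass $\MTF(w):=m_w(\infty)$ is continuous on $[1,\infty]$ and vanishes only at $w=1$.
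\end{theorem}

Results of this type are well known for fluids \cite{RS,Makino,HRU}, and the singular profile $w=\infty$ goes back to \cite{MZ}. We include a proof of the form that we need. We can now define
\begin{equation}\label{Mstar}
M_*:=\max_{w\in[1,\infty]}\MTF(w)=\sup_{1<w<\infty}\MTF(w).
\end{equation}

\begin{theorem}[Thomas--Fermi limit]\label{t-lim}
Let $(u_j,W_j,m_j)$ be boson stars of $(T\!F_{\eps_j})$ with $n_j$ nodes. Assume that
$$\eps_j(n_j+1)\to0,\qquad W_j(0)\to w\in[1,\infty].$$
Then $m_j\to m_w$ uniformly on $(0,\infty)$, $W_j\to W_w$ uniformly on $[\tau,\infty)$ for every $\tau>0$, and
$$|u_j|\to(W_w-1)_+^{\nu/2}\quad\text{in $L^2\cap L^q(\R^3)$},\qquad \eps_j\|\nabla u_j\|_{L^2(\R^3)}\to0 .$$
In particular, the masses converge to $\MTF(w)$ and the squared frequencies converge to $W_w(\infty)$.
\end{theorem}

No relation between $W_j(0)$ and $\eps_j$ is assumed.

\begin{remark}
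At low density the limit fluid is a polytrope of index $\nu$, and $q>8/3$ means $\nu<3$. We do not treat $q\le8/3$, and we do not claim that \eqref{massbound} is sharp in $n$. We make no assertion about uniqueness or stability of boson stars, and the proofs use neither.
\end{remark}

\section{Existence and properties of boson stars for \eqref{TFe}}\label{s3}

\subsection{Poho\v zaev and Tolman identities}
Given $w>0$ and $a\in\R\setminus\{0\}$, there is a unique local regular solution with $W(0)=w$ and $u(0)=a$. On compact parts of its interval of existence, $(u,u',W,m)$ depends continuously on the data and on the coefficients of the nonlinear terms. This follows by the contraction principle for the integrated equations, as in \cite[Proposition 3.1]{BW}, because $|u|^{q-2}u$ is $C^1$. The first equation of \eqref{TFe} is linear in $u$ when $P$, $Q$, $h$ are regarded as given. Hence $u$ and $u'$ never vanish together. In particular, $\rho>0$, $\rho+p=2(Wu^2+K)>0$, and $m>0$ for $r>0$.

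\begin{lemma}\label{l-id}
Every regular solution satisfies
\begin{align}
p'&=-\frac{Z}{2r^2A}(\rho+p)-\frac{4K}r,\label{Poh}\\
\Big(\frac Z{\sqrt{AW}}\Big)'&=Q\,(4Wu^2-2V),\qquad (\ln AW)'=-\frac{r(\rho+p)}A .\label{Tol}
\end{align}
\end{lemma}

\begin{proof}
Since $K=\eps^2r^{-4}W(Pu')^2$, the equation for $u$ gives $K'=(W'/W-4/r)K-2huu'$. Also $(Wu^2-V)'=W'u^2+2huu'$. The sum of these two identities is \eqref{Poh}. The formula for $\ln AW$ follows from $rA'=1-A-r^2\rho$ and the equation for $W$. Finally, by \eqref{Poh},
\begin{equation}\label{Zp}
Z'=r^2(\rho+3p-4K)-\frac{r(\rho+p)}{2A}Z,\qquad \rho+3p-4K=4Wu^2-2V,
\end{equation}
which gives the first identity in \eqref{Tol}.
\end{proof}

Identity \eqref{Poh} is the conservation law for the stress--energy tensor, and \eqref{Tol} is the differential form of Tolman's mass formula. The use of \eqref{Poh} to find the sign of $p$ is familiar from no-hair theorems \cite{Bek}.

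\begin{lemma}\label{l-p}
A boson star satisfies $p>0$ on $[0,\infty)$, $W(0)>1$ and $W(\infty)>0$.
\end{lemma}

\begin{proof}
We have $A\to1$, $r^2\rho\in L^1(0,\infty)$, $|p|\le\rho$ and $|4Wu^2-2V|\le4\rho$. By \eqref{Tol}, $AW$ has a positive finite limit at infinity, and then $Z$ has a finite limit. So $r^3p$ has a finite limit. It is zero because $r^2p$ is integrable. Thus $Z\to2M>0$, and by \eqref{Poh} the pressure eventually decreases strictly to $0$. Hence $p>0$ for large $r$.

If $p$ had a largest zero $r_1\ge0$, then $Z>0$ and $p'<0$ on $(r_1,\infty)$, which gives $p(r_1)>0$. So $p$ has no zeros. Finally, $0<p(0)\le(W(0)-1)u(0)^2$.
\end{proof}

\subsection{A priori bounds and decay at infinity}
The next lemma is a non-sharp form of the bounds of Andr\'easson \cite{And}. The proof by an auxiliary function follows the approach of Karageorgis and Stalker \cite{KS}.

\begin{lemma}\label{l-B}
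Let a regular solution on $[0,\bar r)$ satisfy $p>0$. Then $p$ and $W$ are strictly decreasing, and
\begin{equation}\label{Buch}
A\ge\tfrac1{36},\qquad r^2p\le\tfrac94,\qquad -\frac{rW'}W\le36,\qquad 2m\le Z\le8m .
\end{equation}
Moreover, $u'(r)\ne0$ whenever $W(r)\le1$.
\end{lemma}

\begin{proof}
Monotonicity follows from $Z>0$. Then $r^3p\le3\int_0^rs^2p\,ds\le6m$, which gives the bounds on $Z$. If $W(r)\le1$, then $K>V-Wu^2\ge0$ at $r$, so $u'(r)\ne0$.

Set $z=Z/r=1-A+r^2p$ and $S=r^2(\rho+p)/2$. By \eqref{Zp},
$$rz'\le-z+4S-Sz/A,\qquad rA'=z-2S .$$
Hence $G:=(z+4A)/\sqrt A$ satisfies $G(0)=4$ and
$$rG'\le\frac z{\sqrt A}\Big(1-\frac z{2A}\Big).$$
Where $G>6$ we have $z>6\sqrt A-4A\ge2A$, so $G'<0$. Therefore $G\le6$. Since $z\ge1-A$, we get $A^{-1/2}\le G\le6$. Also $r^2p\le z\le6\sqrt A-4A\le9/4$ and $-rW'/W=z/A\le6/\sqrt A\le36$.
\end{proof}

By \eqref{Buch}, with absolute constants,
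\begin{equation}\label{weights}
P(s)\sim Q(s)\sim r^2W(r)^{-1/2}\qquad\text{for }s\in[r/4,r].
\end{equation}
We call a regular solution on $[0,\infty)$ {\em $n$--admissible} if $p>0$ and $u$ has at most $n$ zeros. Finite mass is not assumed. We put
$$\delta:=\eps(n+1).$$

\begin{lemma}\label{l-H}
An $n$--admissible solution satisfies, for $0<\ell\le r/2$,
$$W(r)-1\le C\Big(\frac\kappa\ell\int_{r-\ell}^r|u|^{q-2}ds+\frac{\delta^2}{\ell^2}\Big).$$
\end{lemma}

\begin{proof}
We may assume that $W(r)>1$. Divide $[r-\ell,r]$ into $2(n+1)$ equal intervals. At least $n+1$ of them have no zero of $u$ in their interior. One of these, say $I$, satisfies
$$\frac1{|I|}\int_I|u|^{q-2}\le\frac2\ell\int_{r-\ell}^r|u|^{q-2}.$$
Take a smooth $\eta$ with compact support in the interior of $I$, such that $0\le\eta\le1$, $\eta=1$ on the middle third of $I$, and $|\eta'|\le4/|I|$. Testing the equation for $u$ against $\eta^2/u$ gives
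$$\int Qh\eta^2=\eps^2\int P\Big(2\eta\eta'\frac{u'}u-\eta^2\frac{u'^2}{u^2}\Big)\le\eps^2\int P\eta'^2 .$$
Now use $h\ge W(r)-1-\kappa|u|^{q-2}$ on $I$, together with \eqref{weights} and $|I|=\ell/(2n+2)$.
\end{proof}

Let $\beta:=2$ if $q\ge3$, and $\beta:=\frac{2(q-2)}{4-q}$ if $q<3$. Since $q>8/3$, we have $1<\beta\le2$.

\begin{proposition}[Decay of the mass]\label{p-mass}
There is $r_0=r_0(q)\ge1$ such that every $n$--admissible solution is a boson star with $W(\infty)<1$, and
\begin{align}
W(r)&\le C\big(1+(1+\delta^2)r^{-2}\big)&&\text{for }r>0,\label{Wloc}\\
W(r)&\le1+C\big(r^{-\beta}+\delta^2r^{-2}\big)&&\text{for }r\ge r_0,\label{Wdec}\\
M-m(r)&\le C\big(r^{1-\beta}+\delta^2r^{-1}\big)&&\text{for }r\ge4r_0 .\label{tail}
\end{align}
In particular, $M\le C(1+\delta)$.
\end{proposition}

\begin{proof}
Write $\phi(r):=r^{-\beta}+\delta^2r^{-2}$.

\step{1}{Bounds on $W$.}
Let $\theta=\min\{1,\frac{q-2}2\}$. For $q\le4$ use Jensen's inequality and $u^2\le\rho$. For $q\ge4$ use $\kappa|u|^{q-2}\le u^2+\kappa|u|^q\le\frac q2\rho$. In both cases Lemma \ref{l-H} with $\ell=r/2$ gives
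\begin{equation}\label{W1}
W(r)-1\le C_1\big(m(r)/r^3\big)^\theta+C_1\delta^2r^{-2}.
\end{equation}
Since $2m<r$, this implies \eqref{Wloc}. Next, $-(\ln W)'\ge2m/r^2$ gives $W(2r)\le W(r)e^{-m(r)/r}$. Hence
\begin{equation}\label{W2}
W(2r)-1\le\frac{W(r)-1-m(r)/r}{1+m(r)/r}.
\end{equation}
If $\theta=1$, then $C_1m/r^3\le m/r$ for $r^2\ge C_1$. If $\theta<1$, then Young's inequality gives
$$C_1(m/r^3)^\theta\le m/r+Cr^{-2\theta/(1-\theta)},\qquad \frac{2\theta}{1-\theta}=\frac{2(q-2)}{4-q}\ge\beta .$$
So \eqref{W1} and \eqref{W2} imply \eqref{Wdec}. Insert \eqref{Wdec} into \eqref{W2}. Since $\beta>1$ and $m(r)\ge m(1)>0$ for $r\ge1$, we find that $W<1$ for large $r$.

\step{2}{A local Nehari estimate.}
Let $r\ge4r_0$, so that $h\le W-1\le C\phi(r)$ on $[r/4,r]$. Take $\eta\in C_c^\infty(r/4,r)$ with $0\le\eta\le1$, $\eta=1$ on $[r/2,3r/4]$ and $|\eta'|\le C/r$. Testing against $\eta^2u$ and using Cauchy's inequality, we get
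$$\frac{\eps^2}2\int Pu'^2\eta^2\le C\phi(r)\int Qu^2\eta^2+2\eps^2\int Pu^2\eta'^2 .$$
By \eqref{weights} and $\eps^2r^{-2}\le\phi(r)$, it follows that $\int_{r/2}^{3r/4}K\le C\phi(r)\int_{r/4}^ru^2$. The pressure is decreasing and $p\le K+(W-1)u^2$. Therefore
\begin{equation}\label{pdec}
p(r)\le\frac4r\int_{r/2}^{3r/4}p\,ds\le\frac{C\phi(r)}r\int_{r/4}^ru^2ds\le C\phi(r)\frac{m(r)}{r^3}.
\end{equation}

\step{3}{The mass of a dyadic shell.}
By \eqref{Poh}, $p'\le-m\rho/r^2=-(m^2)'/r^4$. Integrate over $[r,2r]$ and use $p(2r)>0$ and \eqref{pdec}:
$$m(2r)^2-m(r)^2\le16r^4p(r)\le Cr\phi(r)\,m(r).$$
Hence $m(2r)-m(r)\le Cr\phi(r)$. Summing over the radii $2^kr$, $k\ge0$, we obtain $M<\infty$ and \eqref{tail}. The choice $r=4r_0+\delta$ and the bound $m(r)<r/2$ give $M\le C(1+\delta)$.
\end{proof}

\begin{lemma}\label{l-var}
A boson star with $n$ nodes satisfies $uu'<0$ for large $r$, and
$$\int_r^\infty|u'|\,ds\le(2n+1)\sup_{[r,\infty)}|u|\qquad(r\ge0).$$
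\end{lemma}

\begin{proof}
For large $r$ we have $W<1$, so $u'\ne0$ by Lemma \ref{l-B}. As $r^2u^2$ is integrable, $u$ tends monotonically to $0$. This proves the first claim.

Let $(r_1,r_2)$ be a component of $\{r>0:uu'>0\}$, say with $u>0$. Then $r_2<\infty$, $u'(r_2)=0$, and $h$ is strictly decreasing on $(r_1,r_2)$. The flux $Pu'$ is positive there, vanishes at $r_2$, and satisfies $\eps^2(Pu')'=-Qhu$. This forces $h(r_2)\ge0$. So $h>0$ and the flux is decreasing on $(r_1,r_2)$. Hence $r_1>0$ and $u'(r_1)>0$, which means that $u(r_1)=0$. Thus $|u|$ increases on at most $n$ intervals, and the bound on its variation follows.
\end{proof}

\subsection{Proof of the existence}
In this subsection $\kappa>0$. We shoot in the amplitude, as in \cite{BW}, but stop each orbit when its pressure vanishes. By Lemma \ref{l-B}, no horizon can form before that.

For $(w,a)\in\mathcal Q:=(1,\infty)\times(0,\infty)$ consider the regular solution with $W(0)=w$ and $u(0)=a$. Let $[0,\bar r)$ be the largest interval on which it exists and $p>0$, with $\bar r=0$ if $p(0)\le0$. Let $N(w,a)\in\{0,1,\dots,\infty\}$ be the number of zeros of $u$ in $[0,\bar r)$. Fix $n$. Since zeros of $u$ are simple, the set
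$$\U:=\{(w,a)\in\mathcal Q:\ N(w,a)\ge n+1\}$$
is open. We write $\partial\U$ for its boundary in $\mathcal Q$.

\step{1}{If $\bar r<\infty$, then $N$ is constant near $(w,a)$.}
Let $\bar r>0$. By \eqref{Buch}, $A$ and $W$ stay between positive constants on $[0,\bar r)$. From $\int_0^rs^2K\le2m<r$ we get $u'\in L^2(\bar r/2,\bar r)$, so $u$ is bounded. Then $K\le p+V$ is bounded too. Hence the solution continues beyond $\bar r$, and $p(\bar r)=0$. By \eqref{Poh}, $p'(\bar r)<0$. Also $u(\bar r)\ne0$, since otherwise $K(\bar r)=p(\bar r)=0$.

So there are $r_-<\bar r<r_+$ with $p>0$ on $[0,r_-]$, $u\ne0$ on $[r_-,r_+]$ and $p(r_+)<0$. These properties and the number of zeros in $[0,r_-]$ persist for nearby data.

If $\bar r=0$, then $p(r_+)<0$ for all small $r_+>0$. This is clear if $p(0)<0$. If $p(0)=0$, it follows from \eqref{Poh} and $Z=\frac13\rho(0)r^3+o(r^3)$. So $N=0$ near $(w,a)$.

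\step{2}{For $w$ in a compact set, $(w,a)\in\U$ for small $a$ and $(w,a)\notin\U$ for large $a$.}
For large $a$ we have $p(0)=(w-1)a^2-\frac{2\kappa}qa^q<0$. As $a\to0$, continuous dependence in the system for $(u/a,W,m)$ gives
$$u/a\to v:=\frac{\sin kr}{kr},\quad k=\frac{\sqrt{w-1}}\eps,\qquad p/a^2\to(w-1)v^2+\eps^2v'^2>0 .$$
The convergence is locally uniform in $r$ and $w$, and it holds for $u'/a$ as well. Hence $N(w,a)\to\infty$.

\step{3}{Every point of $\partial\U$ gives a boson star with exactly $n$ nodes.}
At such a point $N\le n$, because $\U$ is open, and $\bar r=\infty$ by Step 1. The solution is $n$--admissible, so it is a boson star by Proposition \ref{p-mass}. Choose $r_1$ beyond its $N$ zeros with $W(r_1)<1$. For nearby data we still have $\bar r>r_1$, $W(r_1)<1$, and exactly $N$ zeros in $[0,r_1]$. On $[r_1,\bar r)$ we have $u'\ne0$ by Lemma \ref{l-B}, so there is at most one more zero. Some nearby data lie in $\U$. Therefore $N+1\ge n+1$.

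\begin{proof}[Proof of Theorem \ref{t-ex}]
Let $\Lambda>0$. By Step 2 each line $\{w\}\times(0,\infty)$ meets $\partial\U$, and Step 3 gives the required boson star. For $\Lambda=0$ we use \cite[Theorem 2.1]{BW}; in the notation of that paper $W=AC^2$ and $w=\alpha^2$.

Every boson star with $n$ nodes is $n$--admissible by Lemma \ref{l-p}. That lemma and Proposition \ref{p-mass} give the inequalities for $W$. They also show that the mass before rescaling is at most $C(1+\delta)/\eps=C(\eps^{-1}+n+1)$. This is \eqref{massbound}.
\end{proof}

\begin{lemma}\label{l-IVT}
Let $\kappa>0$, $1<w_1<w_2$ and $\mu>0$. Suppose that all boson stars with $n$ nodes and central value $w_1$ have mass less than $\mu$, and all those with central value $w_2$ have mass greater than $\mu$. Then some boson star with $n$ nodes has mass $\mu$.
\end{lemma}

\begin{proof}
By Step 2 there is a rectangle $\mathcal R=[w_1,w_2]\times[a_1,a_2]\subset\mathcal Q$ whose bottom side lies in $\U$ and whose top side lies outside $\U$. On the compact set $\Sigma=\partial\U\cap\mathcal R$ the mass is continuous, since by \eqref{tail} it is the uniform limit of $m(r)$ as $r\to\infty$.

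Suppose that $M\ne\mu$ on $\Sigma$. Let $S_-$ be the union of $\Sigma\cap\{M<\mu\}$ and the left side of $\mathcal R$. Let $S_+$ be the union of $\Sigma\cap\{M>\mu\}$ and the right side. These sets are compact and disjoint. By the Poincar\'e--Miranda theorem the functions
$$\dist(\cdot,\mathcal R\setminus\U)-\dist(\cdot,\mathcal R\cap\overline\U),\qquad \dist(\cdot,S_-)-\dist(\cdot,S_+)$$
have a common zero in $\mathcal R$. But the first vanishes only on $\Sigma$, and the second does not vanish there.
\end{proof}

\section{The Thomas--Fermi profile}\label{s4}

Here we prove the uniqueness part of Theorem \ref{t-prof}. The variables used for $w=\infty$ are standard in the study of relativistic fluids, cf.\ \cite{Makino,HRU}.

\begin{proposition}\label{p-uniq}
For each $w\in[1,\infty]$ there is at most one Thomas--Fermi profile with central value $w$.
\end{proposition}

\begin{proof}
In any profile $W$ is nonincreasing and $m(0+)=0$. If $w=1$, then $W\le1$, so $m\equiv0$ and $W\equiv1$. Let $w>1$. System \eqref{TF} is smooth where $W>1$, and once $W$ reaches $1$ the solution is continued by the vacuum equations. So it suffices to prove uniqueness near $r=0$.

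\smallskip\noindent{\bf Case $w<\infty$.}
For two profiles let $d(r)=\sup_{(0,r]}|W_1-W_2|$. For small $r$, the equation for $m$ gives $m_i\le cr^3$ and $|m_1-m_2|\le cr^3d(r)$, with $c=c(q,w)$. The equation for $W$ then gives $d(r)\le c'r^2d(r)$. Hence $d(r)=0$ for small $r$.

\smallskip\noindent{\bf Case $w=\infty$.}
Set $t=\ln r$, $x=2m/r$ and $e^\xi=r^2W^{\nu+1}/(\nu+1)$. As $t\to-\infty$, the point $X=(x,\xi)$ stays in a compact subset of the half-plane $H=\{x<1\}$. With $\zeta=1-1/W$, system \eqref{TF} reads
$$\dot x=\big(2(\nu+1)\zeta^\nu-\zeta^{\nu+1}\big)e^\xi-x,\qquad \dot\xi=2-(\nu+1)\frac{x+\zeta^{\nu+1}e^\xi}{1-x}.$$
Here $1-\zeta=\big((\nu+1)e^{\xi-2t}\big)^{-1/(\nu+1)}$. So as $t\to-\infty$ the right-hand side converges, in $C^1$ on compact subsets of $H$, to
$$F(x,\xi)=\Big((2\nu+1)e^\xi-x,\ \ 2-(\nu+1)\frac{x+e^\xi}{1-x}\Big).$$
The only zero of $F$ is the point $X_*$ with $e^\xi=(\nu^2+4\nu+2)^{-1}$ and $x=(2\nu+1)e^\xi$. The Jacobian matrix
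$$F'=\begin{pmatrix}-1&(2\nu+1)e^\xi\\[2pt] -\frac{(\nu+1)(1+e^\xi)}{(1-x)^2}&-\frac{(\nu+1)e^\xi}{1-x}\end{pmatrix}$$
has negative trace and positive determinant throughout $H$. Hence $X_*$ is a hyperbolic sink and, by Bendixson's criterion, $F$ has no periodic orbits.

Let $t_k\to-\infty$. A subsequence of $X(\cdot+t_k)$ converges locally uniformly to an entire orbit of $F$ contained in a compact subset of $H$. By the Poincar\'e--Bendixson theorem, the $\alpha$--limit set of this orbit contains $X_*$. Since $X_*$ is stable, the orbit is constant. This shows that $X(t)\to X_*$ as $t\to-\infty$.

The difference $D$ of two profiles therefore satisfies $D\to0$ and $\dot D=(F'(X_*)+o(1))D$ as $t\to-\infty$. Choose an inner product in which $F'(X_*)$ is strictly dissipative. Then $|D(t)|$ is nonincreasing near $-\infty$, so it vanishes there.
\end{proof}

\section{Asymptotic profiles: proof of the convergence}\label{s5}

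\subsection{An estimate in the core}
The following bound does not depend on $\eps$ or on the number of nodes. It identifies the central value of the limit.

\begin{lemma}\label{l-core}
If $\kappa\ge1/2$, then every boson star satisfies
\begin{equation}\label{core}
W(0)^{-(\nu+1)}\le W(r)^{-(\nu+1)}\le W(0)^{-(\nu+1)}+Cr^2\qquad(r\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{Tol}, using $1/36\le A\le1$ and $V\ge0$. By H\"older's inequality,
\begin{align*}
Z(r)&\le24\sqrt{W(r)}\int_0^rs^2\sqrt W\,u^2\,ds\\
&\le24\sqrt{W(r)}\Big(\int_0^rs^2Wu^2ds\Big)^{\frac12}\Big(\int_0^rs^2|u|^qds\Big)^{\frac1q}r^{3(\frac12-\frac1q)}.
\end{align*}
Both integrals in the last line are at most $2q\,m(r)\le qZ(r)$. Hence
$$Z^{\frac12-\frac1q}\le CW^{\frac12}r^{3(\frac12-\frac1q)},\qquad\text{that is,}\qquad Z\le Cr^3W^{\nu+1}.$$
Therefore
$$0\le\big(W^{-(\nu+1)}\big)'=(\nu+1)W^{-(\nu+1)}\frac Z{r^2A}\le Cr ,$$
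and \eqref{core} follows by integration.
\end{proof}

\subsection{Thomas--Fermi limit}

\begin{proposition}\label{p-conv}
Under the assumptions of Theorem \ref{t-lim}, a subsequence converges, in the sense stated there, to a Thomas--Fermi profile $(W,m)$ with central value $w$. This profile has finite mass, and $W(\infty)<1$ if $w>1$.
\end{proposition}

\begin{proof}
Put $\delta_j=\eps_j(n_j+1)$. Then $\delta_j\to0$ and $\kappa_j\to1$, and we may assume that $\delta_j\le1$ and $\kappa_j\ge1/2$. Constants $C_\tau$ and $C_I$ do not depend on $j$.

\step{1}{Bounds away from the centre.}
Fix $\tau>0$. By \eqref{Wloc} and \eqref{Buch}, $W_j$ and $p_j$ are bounded by $C_\tau$ on $[\tau/2,\infty)$. Since $\int_0^\tau s^2u_j^2\le2m_j(\tau)<\tau$, there is $s_j\in[\tau/2,\tau]$ with $|u_j(s_j)|\le C_\tau$. By Lemma \ref{l-var}, the maximum of $|u_j|$ on $[s_j,\infty)$ is attained at $s_j$ or at a critical point. At a critical point, $p_j>0$ gives $\frac{2\kappa_j}q|u_j|^{q-2}<W_j-1$. Thus $|u_j|\le C_\tau$ on $[\tau,\infty)$. Then $K_j\le p_j+V_j$ and $\rho_j$ are bounded there as well.

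By \eqref{core}, $W_j$ is locally bounded away from zero. It follows that $W_j$ and $m_j$ are uniformly Lipschitz on compact subsets of $(0,\infty)$. By the theorems of Arzel\`a--Ascoli and Helly, along a subsequence
$$W_j\to W>0,\quad m_j\to m\quad\text{locally uniformly},\qquad p_j\to\bar p\quad\text{pointwise on }(0,\infty).$$
The function $\bar p$ is nonnegative and nonincreasing.

\step{2}{The gradient energy vanishes.}
By Step 1 and Lemma \ref{l-var},
\begin{equation}\label{Kto0}
\int_\tau^\infty K_j\le C_\tau\int_\tau^\infty\sqrt{K_j}\le C_\tau\eps_j\int_\tau^\infty|u_j'|\le C_\tau\delta_j\to0 .
\end{equation}
Let $0\le\eta\in C_c^\infty(0,\infty)$ be supported in a compact interval $I$. The function $h_ju_j$ is $C^1$, with $|h_ju_j|\le C_I$ and $|(h_ju_j)'|\le C_I(1+|u_j'|)$ on $I$. Testing the equation for $u_j$ against $\eta h_ju_j$ gives
$$\int Q_j(h_ju_j)^2\eta=\eps_j^2\int P_ju_j'(\eta h_ju_j)'\le C_{I,\eta}\Big(\eps_j^2+\int_IK_j\Big)\to0 .$$
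Passing to a further subsequence, we have $K_j\to0$ and $h_ju_j\to0$ almost everywhere.

\step{3}{$u_j^2\to(W-1)_+^\nu$ almost everywhere.}
For almost every $r$, each accumulation point $\sigma$ of $|u_j(r)|$ satisfies
$$\sigma\big(W(r)-1-\sigma^{q-2}\big)=0,\qquad \bar p(r)=(W(r)-1)\sigma^2-\tfrac2q\sigma^q .$$
If $W(r)\le1$, then $\sigma=0$. If $W(r)>1$, then either $\sigma=0$ and $\bar p(r)=0$, or $\sigma^2=(W(r)-1)^\nu$ and $\bar p(r)=p_0(W(r))>0$. So it is enough to show that $\bar p>0$ wherever $W>1$.

Suppose that $\bar p(r_1)=0$ and $W(r_1)>1$. Choose $r_2\in(r_1,2r_1)$ with $W(r_2)>1$. By monotonicity $\bar p=0$ on $[r_1,r_2]$. Hence $u_j\to0$ almost everywhere and boundedly on this interval. Lemma \ref{l-H}, with $r=r_2$ and $\ell=r_2-r_1$, now gives $W(r_2)\le1$ in the limit. This is a contradiction.

\step{4}{The limit is a profile with central value $w$.}
By Steps 1--3, $\rho_j\to\rho_0(W)$ and $p_j\to p_0(W)$ almost everywhere and locally boundedly. Passing to the limit in the integrated equations, we see that $(W,m)$ is a $C^1$ solution of \eqref{TF} on $(0,\infty)$. From \eqref{Buch} and \eqref{core},
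$$0\le\frac{2m}r\le\frac{35}{36},\qquad r^2p_0(W)\le\frac94,\qquad w^{-(\nu+1)}\le W^{-(\nu+1)}\le w^{-(\nu+1)}+Cr^2 .$$
If $w<\infty$, then $W(0+)=w$. If $w=\infty$, the last inequality bounds $r^2W^{\nu+1}$ from below, and the second bounds it from above as $r\to0$.

The bounds \eqref{Wdec} and \eqref{W2} also pass to the limit. If $w>1$, then $m>0$, and they give $W(\infty)<1$ as in the proof of Proposition \ref{p-mass}.

\step{5}{Global convergence.}
Let $M_j$ be the mass of the $j$-th star. For $T\ge4r_0$, \eqref{tail} gives
$$m_j(\tau)+M_j-m_j(T)\le\tfrac\tau2+CT^{1-\beta}.$$
Hence $m$ is bounded and $m_j\to m$ uniformly on $(0,\infty)$. The same estimate shows that the integrals of $r^2(u_j^2+|u_j|^q+\eps_j^2u_j'^2)$ over $(0,\tau)\cup(T,\infty)$ are uniformly small for small $\tau$ and large $T$. Together with Steps 1--3, this proves the convergence of $|u_j|$ in $L^2\cap L^q(\R^3)$ and $\eps_j\|\nabla u_j\|_{L^2}\to0$.

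Finally, \eqref{Buch} gives $0\le-(\ln W_j)'\le288M_j/r^2$, and $M_j\le C$. So $W_j\to W$ uniformly on $[\tau,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t-prof} and \ref{t-lim}]
Let $w\in[1,\infty]$. Theorem \ref{t-ex} provides nodeless boson stars with $\eps_j\to0$ and $W_j(0)\to w$. By Proposition \ref{p-conv}, a profile with central value $w$ exists and has finite mass. It is unique by Proposition \ref{p-uniq}. If $w>1$, then $m_w>0$, so $W_w$ is strictly decreasing, and it crosses $1$ because $W_w(\infty)<1$. By uniqueness, the whole sequence converges in Proposition \ref{p-conv}. This proves Theorem \ref{t-lim}.

It remains to show that $\MTF$ is continuous. Let $w_k\to w$ in $[1,\infty]$. By Theorems \ref{t-ex} and \ref{t-lim}, for each $k$ there is a nodeless boson star with
$$\eps_k<\tfrac1k,\qquad \big|W_k(0)^{-1}-w_k^{-1}\big|<\tfrac1k,\qquad |M_k-\MTF(w_k)|<\tfrac1k .$$
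Theorem \ref{t-lim}, applied to this sequence, gives $M_k\to\MTF(w)$. Hence $\MTF(w_k)\to\MTF(w)$.
\end{proof}

\subsection{The maximal mass}

\begin{proof}[Proof of Theorem \ref{t-CSW}]
The assumption on $n$ means that $\delta=\eps(n+1)\to0$ as $\Lambda\to\infty$. We claim that
\begin{equation}\label{unif}
\sup\big|M-\MTF(W(0))\big|\to0\qquad\text{as }\Lambda\to\infty,
\end{equation}
where the supremum is taken over all boson stars of \eqref{TFe} with $n$ nodes. Otherwise there is a sequence of stars along which the difference stays away from zero. Their central values have a subsequence converging in $[1,\infty]$. This contradicts Theorem \ref{t-lim} and the continuity of $\MTF$.

By Theorem \ref{t-ex}, the central values of these stars fill the interval $(1,\infty)$. So \eqref{unif} and \eqref{Mstar} give $\eps\mathcal M_n(\Lambda)\to M_*$. Since $\eps\Lambda^{1/(q-2)}\to1$, the first assertion follows.

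Let $\mu\in(0,M_*)$. As $\MTF$ is continuous and $\MTF(1)=0$, there are $1<w_1<w_2<\infty$ with $\MTF(w_1)<\mu<\MTF(w_2)$. By \eqref{unif}, for large $\Lambda$ Lemma \ref{l-IVT} applies with $\mu\eps\Lambda^{1/(q-2)}$ in place of $\mu$. Undoing the rescaling, we obtain a boson star of \eqref{E} with $n$ nodes and mass $\mu\Lambda^{1/(q-2)}$.
\end{proof}

\end{document}
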